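\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Storing Patterns Beyond the Bond Dimension Using Matrix Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generative model based on matrix product states memorizes $T$ binary patterns exactly when its bond dimension $D$ is at least $T$. We study what it can achieve with more patterns. We give a closed-form learning rule, built from tight frames and random phases, which reaches the negative log-likelihood $\ln T+(1+o(1))N\ln(T/D)/\log_2D$ on every dataset of $N$-bit strings. This holds for $N\gg\ln D$ whenever $T/D-1$ is neither polynomially large nor polynomially small in $D$. We prove that no matrix product state does better on random patterns, the leading constant included. The same rule reconstructs $D^{\alpha}$ random patterns after a fraction $p$ of their bits is erased, for every $1<\alpha<2-p$, while no matrix product state can do so for $T\gg D^2\ln(NT)$. We also determine the optimum for hidden Markov models with $D$ states. They are strictly worse than the quantum-inspired model at every fixed non-integer load $T/D>1$, and at $T=D^\alpha$ they lose exactly $\min(\alpha-1,1)$ bits per site.
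\end{abstract}
\maketitle

\section{Introduction}

A generative model assigns a probability to every configuration and is trained by raising the probabilities of the observed ones. A basic measure of such a model is its capacity, the amount of structureless data it can absorb. Statistical physics has a long tradition of computing capacities. The Hopfield model with Hebbian couplings retrieves about $0.14N$ random patterns of $N$ bits~\cite{Hopfield,AGS}, and Gardner's approach asks for the best that any choice of couplings can do~\cite{Gardner}.

Han, Wang, Fan, Wang and Zhang~\cite{Han} introduced a generative model whose probabilities are the squared amplitudes of a \textit{matrix product state} (MPS). This \textit{Born machine} has an exactly computable partition function, can be sampled directly, and is trained by sweeps of gradient descent. They measured its capacity on $T$ random patterns. With maximal bond dimension $D\ge T$, the \textit{negative log-likelihood} (NLL) reached its minimum $\ln T$. For $T>D$ they observed that the NLL leaves $\ln T$ continuously and grows linearly with $N$.

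Random patterns have since served as a numerical benchmark for other architectures, such as tree tensor networks~\cite{Cheng} and autoregressive MPS~\cite{Liu}. Empirical scaling laws for the NLL of the MPS have been reported on image data~\cite{Bai}. Rigorous work has treated other questions. Glasser \textit{et al.}~\cite{Glasser} separated Born machines, \textit{hidden Markov models} (HMM) and locally purified states by the bond dimension needed to represent particular distributions exactly. Yang \textit{et al.}~\cite{Yang} showed that, for particular processes, quantum models with a small memory are more accurate than classical predictive models with the same memory. Li \textit{et al.}~\cite{Li} studied the approximation complexity of an operator version of the model. As far as we know, the guarantee for the capacity problem has remained the original one, exact storage for $T\le D$.

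In this paper we extend it to $T>D$. We construct an MPS directly from the data and prove that it is asymptotically optimal on random patterns in a wide range of loads $T/D$. This yields the slope of the linear growth in $N$ and the shape of its onset. Used as an associative memory, the same MPS holds a number of patterns nearly quadratic in $D$ when the erasure rate is small. Table~\ref{tab} summarizes the results on the NLL. All results are analytical, and we report no simulations.

Section~\ref{sec:rule} presents the learning rule and a lower bound valid for all MPS. Section~\ref{sec:app} applies them to random patterns, to reconstruction, and to a comparison with HMM. Section~\ref{sec:out} discusses what remains open. The longer proofs are in the appendices.

\begin{table}[h]
\caption{Optimal NLL on random patterns to leading order, for $D\to\infty$ and $N\gg\ln D$. The first row is known. The function $\varphi$, defined in Eq.~\eqref{eq:phi}, exceeds $\ln K$ unless $K$ is an integer.}
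\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Number of patterns & Born machine & HMM\\ \hline
$T\le D$ & $\ln T$ & $\ln T$\\
$T=KD$, $K>1$ fixed & $\ln T+N\ln K/\log_2D$ & $\ln T+N\varphi(K)/\log_2D$\\
$T=D^\alpha$, $1<\alpha\le2$ & between $(1-1/\alpha)N\ln2$ and $(\alpha-1)N\ln2$ & $(\alpha-1)N\ln2$\\
$T=D^\alpha$, $\alpha>2$ & $N\ln2$ & $N\ln2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{MPS for Pattern Storage}\label{sec:rule}

\subsection{Matrix Product States}

The dataset consists of strings $\xi^1,\dots,\xi^T\in\{0,1\}^N$. The Born machine is
\begin{equation}
\PP(v)=\frac{|\Psi(v)|^2}{Z},\qquad \Psi(v)=A^{(1)v_1}A^{(2)v_2}\cdots A^{(N)v_N},\qquad Z=\sum_v|\Psi(v)|^2 .
\end{equation}
The matrices have at most $D$ rows and columns, the first being a row vector and the last a column vector. The NLL is
\begin{equation}
\LL=-\frac1T\sum_{\mu=1}^T\ln\PP(\xi^\mu).
\end{equation}
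For distinct patterns $\LL\ge\ln T$, and the uniform distribution gives $\LL=N\ln2$. We write $\LL_{\mathbb R}$ and $\LL_{\mathbb C}$ for the infimum of $\LL$ over real and complex MPS, so that $\LL_{\mathbb C}\le\LL_{\mathbb R}$. The real model is the one used in Ref.~\cite{Han}. We call $K=T/D$ the \textit{load}.

An HMM is a distribution
\begin{equation}
\PP(v)=\sum_{s_1,\dots,s_N}\prod_{k=1}^N M_k(v_k,s_k|s_{k-1}),
\end{equation}
with a fixed $s_0$, at most $D$ values for each hidden state $s_k$, and site-dependent stochastic kernels $M_k$. It is the MPS with non-negative entries, used without squaring~\cite{Glasser}. Its optimal NLL is denoted by $\LL_{\rm HMM}$.

\subsection{Learning MPS from Data in Closed Form}

Exact storage gives each pattern its own bond state. For $T>D$ the obvious substitutes are poor. Keeping $D$ of the patterns and discarding the others makes the NLL infinite. Cutting the chain into independent pieces of $2\log_2D$ sites, each represented exactly, costs about half a bit per site on random patterns even for $T=D+1$.

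Our rule divides the chain into segments of slightly fewer than $\log_2D$ sites. Inside a segment, the bond holds the content of the segment together with a compressed label of the pattern. The label is used to choose the content of the next segment. Linking consecutive pieces of a pattern is an idea from binary associative memories~\cite{Willshaw,Gripon,Jiang}. The compression and the amplitudes specified below are what determine the likelihood.

Let $T\ge D$, and fix an integer $1\le\ell<N$ with $2^\ell<D$. Divide the chain into $B=\lceil N/\ell\rceil$ consecutive segments whose lengths $\ell_j\le\ell$ differ by at most one. Write $v_{[j]}$ for the part of $v$ on segment $j$, and put
\begin{equation}
K'=\frac{T}{D-2^\ell}>1 .
\end{equation}

Consider an inner segment, $2\le j\le B-1$. Group the patterns by their content $w=\xi^\mu_{[j]}$. A nonempty group of size $n_w$ receives $d_w=\lceil n_w/K'\rceil$ bond dimensions. Then $1\le d_w\le n_w$, and
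\begin{equation}\label{eq:budget}
\sum_wd_w\le T/K'+2^\ell=D .
\end{equation}
For each group take a real orthogonal projector $\Pi_w$ on $\mathbb R^{n_w}$ of rank $d_w$ with constant diagonal $d_w/n_w$. If $d_w=n_w$, it is the identity. Otherwise, project onto the vectors $\cos(2\pi ft/n_w)$ and $\sin(2\pi ft/n_w)$, indexed by $t=1,\dots,n_w$, for $f=1,\dots,\lfloor d_w/2\rfloor$, and also onto the constant vector if $d_w$ is odd. This is the standard harmonic tight frame~\cite{Goyal}. The $T\times T$ block-diagonal matrix $S_j=\bigoplus_w\sqrt{n_w/d_w}\,\Pi_w$ satisfies
\begin{equation}\label{eq:S}
\sum_\nu S_j(\mu,\nu)^2=1,\qquad S_j(\mu,\mu)^2\ge 1/K' .
\end{equation}

Junction $j$ lies between segments $j$ and $j+1$. Let $\chi_j(v,\mu)=1$ if $v$ agrees with $\xi^\mu$ on both of these segments, and $\chi_j(v,\mu)=0$ otherwise. The wavefunction is a sum over one pattern label per junction,
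\begin{equation}\label{eq:psi}
\Psi(v)=\sum_{\mu_1,\dots,\mu_{B-1}}\ \prod_{j=1}^{B-1}\theta_{j,\mu_j}\,\chi_j(v,\mu_j)\ \prod_{j=2}^{B-1}S_j(\mu_{j-1},\mu_j).
\end{equation}

The weights $\theta_{j,\mu}$ are independent and random. In the \textit{complex rule} they are uniform on the unit circle. To define the \textit{real rule}, call $(j,\mu)$ a \textit{collision} if $\chi_j(\xi^\mu,\nu)=1$ for some $\nu\ne\mu$. For a collision take $\theta_{j,\mu}=\sqrt2\cos\phi$ with a uniform angle $\phi$, and otherwise take a uniform sign. Let $\kappa\le B-1$ be the number of collisions divided by $T$.

\begin{theorem}\label{thm:rule}
For every dataset, Eq.~\eqref{eq:psi} is an MPS with bond dimensions at most $D$. Averaged over the weights, the complex rule gives
\begin{equation}\label{eq:upper}
\E\LL\le\ln T+(B-2)\ln\frac{T}{D-2^\ell}.
\end{equation}
The real rule obeys the same bound with $\kappa\ln2$ added. Under both rules every pattern has nonzero amplitude almost surely.
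\end{theorem}

\begin{proof}
For an inner segment write $S_j=F_jF_j^{\mathsf T}$, where $F_j$ has $d_w$ columns supported on group $w$. We label these columns by $w$. For $j=1$ and $j=B$ let $F_j$ have one column per content $w$, the indicator vector of the patterns with that content. By Eq.~\eqref{eq:budget} and $2^\ell<D$, each $F_j$ has at most $D$ columns. Let $\Delta_j(w)$ be the diagonal projector onto the columns labeled $w$, and let $J_j=F_j^{\mathsf T}\operatorname{diag}(\theta_{j,\cdot})F_{j+1}$. Then
\begin{equation}
\Psi(v)=\bm1^{\mathsf T}\Delta_1(v_{[1]})\,J_1\,\Delta_2(v_{[2]})\,J_2\cdots J_{B-1}\,\Delta_B(v_{[B]})\,\bm1 ,
\end{equation}
where $\bm 1$ is the all-ones vector. Each $\Delta_j(w)$ is a product of diagonal matrices, one for each bit of $w$. Absorbing each $J_j$ into a neighboring site gives the MPS.

Next we bound the partition function. The weights have mean zero and $\E|\theta|^2=1$, so different label sequences do not interfere on average. Since the $S_j$ are block diagonal, a label sequence with a nonzero product of $S$ factors is compatible with exactly one $v$. Equation~\eqref{eq:S} then gives
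\begin{equation}
\E Z=\sum_{\mu_1,\dots,\mu_{B-1}}\prod_{j=2}^{B-1}S_j(\mu_{j-1},\mu_j)^2=T,
\end{equation}
and hence $\E\ln Z\le\ln T$.

Finally we bound the amplitude of a pattern, by the argument behind Mahler's inequality for the coefficients of a polynomial~\cite{Mahler}. Jensen's formula gives $\E\ln|e^{i\phi}-z|\ge0$ for all complex $z$. Also, $\sqrt2\cos\phi-z=2^{-1/2}e^{-i\phi}(e^{i\phi}-z_1)(e^{i\phi}-z_2)$ for suitable $z_1,z_2$. So for any constants $a,b$,
\begin{equation}\label{eq:jensen}
\E\ln|ae^{i\phi}+b|^2\ge\ln|a|^2,\qquad \E\ln|a\sqrt2\cos\phi+b|^2\ge\ln|a|^2-\ln2 .
\end{equation}
Fix $\mu$. Let $\Psi_t$ be the part of the sum $\Psi(\xi^\mu)$ with $\mu_1=\dots=\mu_t=\mu$, with the factors $\theta_{1,\mu},\dots,\theta_{t,\mu}$ removed. Thus $\Psi_0=\Psi(\xi^\mu)$ and $\Psi_{B-1}=\prod_jS_j(\mu,\mu)$. We have $\Psi_{t-1}=\theta_{t,\mu}\Psi_t+b_t$, where neither $\Psi_t$ nor $b_t$ depends on $\theta_{t,\mu}$, and $b_t=0$ unless $(t,\mu)$ is a collision. By Eq.~\eqref{eq:jensen},
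\[
\E\ln|\Psi_{t-1}|^2\ge\E\ln|\Psi_t|^2,
\]
except that the real rule may lose $\ln2$ at a collision. Iterating and using Eq.~\eqref{eq:S}, we get $\E\ln|\Psi(\xi^\mu)|^2\ge-(B-2)\ln K'$, up to those losses. In particular the amplitude is almost surely nonzero. Averaging over $\mu$ and combining with $\E\ln Z\le\ln T$ proves the bounds.
\end{proof}

\subsection{Limits of Learning}

The matching lower bound applies Nayak's dimension argument~\cite{Nayak} repeatedly along the chain. The same trace inequality is used to bound the positive semidefinite rank~\cite{LWW}, and an entropic relative of it underlies Ref.~\cite{Sharan}. For an interval $I$ of sites, let $H(I)$ be the entropy of the empirical distribution of the contents $\xi^\mu_I$.

\begin{theorem}\label{thm:lower}
Let $I_1,\dots,I_m$ be disjoint intervals, with $I_1$ starting at the first site. Every Born machine of bond dimension at most $D$, and every HMM with at most $D$ states, satisfies
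\begin{equation}\label{eq:lower}
\LL\ge\sum_{j=1}^mH(I_j)-(m-1)\ln D .
\end{equation}
\end{theorem}

\begin{proof}
Bring the MPS to the right-canonical form $\sum_bA^{(k)b}A^{(k)b\dagger}=\mathbb I$, which does not increase the bond dimensions~\cite{Schollwock}. Let $A_w$ be the product of the matrices on an interval $I$ with content $w$. Given all earlier bits, the probability of $w$ is $\|yA_w\|^2$ for a unit row vector $y$. It is therefore at most $u(w)=\Tr A_wA_w^\dagger$. By the canonical condition, $\sum_wu(w)$ equals the dimension of the bond to the left of $I$. For an HMM, $u(w)=\sum_s\PP(w|s)$ has the same two properties, where $s$ is the hidden state to the left of $I$.

By Gibbs' inequality, the interval contributes at least
\[
-\frac1T\sum_\mu\ln u(\xi^\mu_I)\ge H(I)-\ln\sum_wu(w)
\]
to the chain-rule expansion of $\LL$. The sum of $u$ is $1$ for $I_1$ and at most $D$ for the other intervals. Sites outside the intervals contribute non-negative terms.
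\end{proof}

The bound also covers locally purified states~\cite{Glasser}. One treats the purification indices as physical in the canonical form and sums $u(w)$ over them.

\subsection{Features of the Rule}

\subsubsection{Training without Gradient Descent}
Each $J_j$ is a sum of $T$ outer products, so the rule needs $O(NT+BTD^2)$ operations. For distinct patterns, $\LL-\ln T$ is non-negative. By Markov's inequality, one draw of the weights therefore meets the bound on $\LL-\ln T$ within a factor $1+\eta$ with probability at least $\eta/(1+\eta)$. Since $\LL$ can be evaluated exactly, a successful draw is recognized.

\subsubsection{Compatibility with Direct Sampling}
The output is an ordinary MPS. The exact normalization and the direct and conditional sampling algorithms of Ref.~\cite{Han} apply to it unchanged.

\subsubsection{Fractional Sharing of the Bond}
A hidden state is shared by a whole number of patterns. A tight frame instead gives each of $n$ patterns the same share $d/n$ of a $d$-dimensional space, whether or not $d$ divides $n$. This is the origin of the advantage over HMM in Sec.~\ref{sec:hmm}.

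\section{Applications}\label{sec:app}

From now on the bits of the patterns are independent and uniform. We take $D\to\infty$ with $N/\ln D\to\infty$. Asymptotic statements about random quantities hold in probability. In this limit all segments of the rule have length $(1-o(1))\ell$, because $\ell\le\log_2 D$ and $B\to\infty$.

\subsection{Random Patterns}

Our main result determines the optimal NLL beyond the threshold of exact storage.

\begin{theorem}\label{thm:law}
Suppose $T>D$ and $|\ln(T/D-1)|=o(\ln D)$. This includes every fixed load $K>1$. Then both $\LL_{\mathbb R}$ and $\LL_{\mathbb C}$ equal
\begin{equation}\label{eq:law}
\ln T+(1+o(1))\,\frac{N\ln(T/D)}{\log_2D}.
\end{equation}
For $\LL_{\mathbb C}$, this expression is an upper bound on every dataset.
\end{theorem}

\begin{proof}
Put $\delta=\min(1,\ln K)/\ln D$. Then $\delta\to0$, $\delta=o(\ln K)$ and $\delta=D^{-o(1)}$.

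For the upper bound take $\ell=\lfloor\log_2(\delta D)\rfloor=(1-o(1))\log_2D$. We have $\ln K'\le\ln K-\ln(1-\delta)=(1+o(1))\ln K$ and $B-2\le N/\ell$. Theorem~\ref{thm:rule} gives the bound on $\LL_{\mathbb C}$ for every dataset. For random patterns, a given pair $(j,\mu)$ is a collision with probability at most $T2^{-\ell_j-\ell_{j+1}}=D^{-1+o(1)}$. Hence $\E\kappa=o(B\ln K)$, and the bound on $\LL_{\mathbb R}$ follows from Markov's inequality.

For the lower bound take $m=\lfloor N/\ell'\rfloor$ consecutive intervals of length $\ell'=\lceil\log_2(T/\delta)\rceil=(1+o(1))\log_2D$. Let $n(\mu)$ count the patterns that agree with $\xi^\mu$ on one such interval $I$, including $\xi^\mu$ itself. Then
\begin{equation}\label{eq:H}
\ln T-H(I)=\frac1T\sum_\mu\ln n(\mu)\ge0,\qquad \E[\ln T-H(I)]\le T2^{-\ell'} ,
\end{equation}
where we used $\ln n\le n-1$. Theorem~\ref{thm:lower} gives $\LL_{\mathbb C}\ge\ln T+(m-1)\ln K-X$, with $X\ge0$ and $\E X\le m\delta=o(m\ln K)$. Markov's inequality completes the proof.
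\end{proof}

Equation~\eqref{eq:law} has both features observed in Ref.~\cite{Han}. The excess over $\ln T$ starts continuously at $K=1$, and it is linear in $N$. The theorem shows that these are properties of the optimum, so better training cannot remove them. It also shows that overloading is cheap: at any fixed load the cost per site vanishes as $1/\log D$. In this range random patterns are asymptotically the hardest data for a complex MPS, and neither complex entries nor local purification improves on a real MPS.

For polynomially large loads the cost per site becomes finite.

\begin{theorem}\label{thm:poly}
Let $T=D^{\alpha+o(1)}$ with a fixed $\alpha>1$. Then
\begin{equation}\label{eq:poly}
1-\frac1\alpha-o(1)\le\frac{\LL_{\mathbb C}}{N\ln2}\le\frac{\LL_{\mathbb R}}{N\ln2}\le\min(\alpha-1,1)+o(1).
\end{equation}
Moreover, $\LL_{\mathbb C}=(1-o(1))N\ln2$ whenever $T/(D^2\ln D)\to\infty$.
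\end{theorem}

For the upper bound in Eq.~\eqref{eq:poly}, use Theorem~\ref{thm:rule} with $\ell=\lfloor\log_2D\rfloor-1$, so that $K'\le2K$, and note that $\kappa\le B$ and $\ln T=o(N)$. For $\alpha\ge2$ use the uniform distribution. For the lower bound use Eqs.~\eqref{eq:lower} and \eqref{eq:H} with $\ell'=\lceil\log_2T\rceil$. The last statement is proved in Appendix~\ref{app:count}.

The model thus has two capacity exponents. The cost per site vanishes up to $T=D^{1+o(1)}$ and is positive for every $\alpha>1$. The gain per site over the uniform distribution is positive for every $\alpha<2$ and vanishes for every $\alpha>2$.

\subsection{Reconstruction}

An associative memory is judged by recall rather than by likelihood. We erase each bit of a stored pattern independently with probability $p$ and fill in the erased bits by conditional sampling. If the revealed bits have probability zero under the model, the sampler outputs zeros by convention. Exact storage supports this task for $T\le D$. The rule of Sec.~\ref{sec:rule} supports it for many more patterns.

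\begin{theorem}\label{thm:recall}
Fix $0<p<1$.

(a) Let $T=D^{\alpha+o(1)}$ with $1<\alpha<2-p$. Use the real or the complex rule with $\ell=\lfloor\log_2D\rfloor-1$. There is a constant $c>0$ such that, for large $D$, the expected number of wrong bits in the reconstruction of a given pattern is at most $ND^{-c}$. If $N\le D^{o(1)}$, the pattern is restored without any error with probability tending to one.

(b) Let $T/(D^2\ln(NT))\to\infty$. With probability tending to one, every MPS of bond dimension at most $D$ gets a fraction at least $1/2-o(1)$ of the erased bits wrong, on average over its sampling. This holds even if the MPS is chosen with knowledge of the patterns and of the erasures.
\end{theorem}

The reason for (a) is that each segment offers about $T/D=D^{\alpha-1}$ false continuations, and each agrees with the revealed bits with probability about $D^{-(1-p)}$. Appendix~\ref{app:recall} proves both parts.

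For chains of polynomial length, the exponent of the recall capacity therefore lies between $2-p$ and $2$. It tends to $2$ as $p\to0$, whereas exact storage guarantees only the exponent $1$. The theorem concerns scattered erasures. It makes no claim about the removal of a long contiguous region.

\subsection{Comparison with Hidden Markov Models}\label{sec:hmm}

The outlook of Ref.~\cite{Han} asks how the Born machine differs from non-negative MPS and HMM. For random patterns we can answer quantitatively. Let $g$ be the piecewise linear function with $g(n)=n\ln n$ at the integers $n\ge0$, and define
\begin{equation}\label{eq:phi}
\varphi(K)=g(K)/K .
\end{equation}

\begin{theorem}\label{thm:hmm}
(a) If $T/D$ tends to a constant $K>1$, then
\begin{equation}
\LL_{\rm HMM}=\ln T+(1+o(1))\frac{N\varphi(K)}{\log_2D}.
\end{equation}
(b) If $T=D^{\alpha+o(1)}$ with a fixed $\alpha>1$, then $\LL_{\rm HMM}=\bigl(\min(\alpha-1,1)+o(1)\bigr)N\ln2$.
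\end{theorem}

The proof is in Appendix~\ref{app:hmm}. Since $x\ln x$ is strictly convex, $\varphi(K)>\ln K$ at every non-integer $K>1$. By Theorem~\ref{thm:law}, the real Born machine then beats every HMM with the same bond dimension, by an amount proportional to $N/\log D$. For $1<K\le2$ we have $\varphi(K)=2\ln2\,(1-1/K)$, so the ratio of the two excess NLLs approaches $2\ln2\approx1.39$ as $K\to1$. The advantage occurs on typical classical data, which were not designed for the quantum model.

Part (b) does not follow from counting parameters, because for $\alpha<2$ the model has more parameters than the data have bits. The proof shows that a transition either costs about $\ln(T/D)$ or can be imitated by a kernel too sparse to fit the data.

\section{Summary and Outlook}\label{sec:out}

We have given a closed-form learning rule for the MPS generative model, with a guarantee on every dataset. On random patterns it attains the optimal NLL, Eq.~\eqref{eq:law}, for all loads with $T/D-1=D^{\pm o(1)}$. In that range it is strictly better than any HMM at fixed non-integer loads. At polynomial loads it recalls up to $D^{2-p-o(1)}$ patterns from erasure rate $p$.

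We have not determined the optimal NLL of the Born machine for $T=D^\alpha$ with $1<\alpha\le2$. The two bounds in Eq.~\eqref{eq:poly} agree only to first order in $\alpha-1$. Theorem~\ref{thm:hmm} shows that the upper bound is exact for HMM, but its proof samples hidden paths with non-negative weights and does not extend to interfering amplitudes. We conjecture that $\alpha-1$ is the answer for Born machines as well. The exact recall exponent at fixed $p$ is also open.

The corrections to Eq.~\eqref{eq:law} decay slowly with $D$. At the sizes used in practice one should therefore rely on the finite-size bounds \eqref{eq:upper} and \eqref{eq:lower}. It would be interesting to learn whether gradient sweeps from a random start reach these bounds, and how much they gain when started from Eq.~\eqref{eq:psi}.

\appendix

\section{Loss of the likelihood gain beyond $D^2$ patterns}\label{app:count}

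We use a standard covering argument on blocks of $n$ sites. Put the MPS in right-canonical form and pad all matrices with zeros to size $D\times D$. Each pair $(A^{(k)0}\ A^{(k)1})$ is then a $D\times2D$ matrix of operator norm at most one. This unit ball has real dimension $4D^2$, so it contains a $\zeta$-net with at most $(3/\zeta)^{4D^2}$ points. Take $\zeta=2^{-n/2}/n$. The number of ways to choose net points $\tilde A$ for a whole block is at most $e^{8n^2D^2}$.

For the nearest choice, $\|A_w-\tilde A_w\|\le n\zeta$ for every content $w$ of the block. The conditional probability of $w$ given the earlier bits is therefore at most
\[
\tilde u(w)=2\Tr\tilde A_w\tilde A_w^\dagger+2\cdot2^{-n}.
\]
Since the net points are contractions, $\sum_w\tilde u(w)\le2D+2\le4D$.

For a fixed choice of net points, the product $Y=\prod_\mu[2^n\tilde u(\xi^\mu_I)/4D]$, where $I$ is the block, has mean at most one over the patterns. Hence $\E\max\ln Y\le\ln\E\sum Y\le8n^2D^2$, where the maximum and the sum run over all choices. Adding the contributions of the blocks gives
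\begin{equation}
\E\LL_{\mathbb C}\ge\Bigl\lfloor\frac Nn\Bigr\rfloor\Bigl(n\ln2-\ln4D-\frac{8n^2D^2}{T}\Bigr).
\end{equation}
If $T/(D^2\ln D)\to\infty$, we can choose $\ln D\ll n\ll\min(N,T/D^2)$. The right-hand side is then $(1-o(1))N\ln2$. Since $\LL_{\mathbb C}\le N\ln2$ always, the convergence also holds in probability.

\section{Reconstruction from erasures}\label{app:recall}

\subsection{Proof of Theorem~\ref{thm:recall}(a)}

Fix the pattern $\mu$. Its amplitude is nonzero almost surely, so the conditional distribution is well defined. Condition first on the erased positions. Let $r_j$ be the number of revealed bits in segment $j$, and put
\[
\lambda_j=(1+T2^{-\ell_j})\,2^{-r_j}.
\]

Let $v$ be a possible output. Since $\Psi(v)\neq0$, there are labels with $\chi_j(v,\mu_j)=1$ for all $j$. Suppose $[a,b]$ is a maximal run of segments on which $v_{[j]}\ne\xi^\mu_{[j]}$. The labels at all junctions touching this run differ from $\mu$, and they satisfy the following conditions.
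\begin{itemize}
\item On each segment of the run, the patterns at the adjacent junctions agree with each other and with the revealed bits of $\xi^\mu$.
\item If $a>1$, pattern $\mu_{a-1}$ agrees with $\xi^\mu$ on segment $a-1$.
\item If $b<B$, pattern $\mu_b$ agrees with $\xi^\mu$ on segment $b+1$.
\end{itemize}
Call $[a,b]$ \textit{realizable} if such labels exist.

For fixed labels, the conditions on different segments are independent. On an inner segment $j$ of the run, the condition has probability $2^{-r_j}$ if the two adjacent labels are equal, and $2^{-r_j-\ell_j}$ otherwise. Summing over the second label gives at most $\lambda_j$. On segment $1$ or $B$ there is only one adjacent label, and the probability is $2^{-r_j}$.

For $1<a\le b<B$, the expected number of admissible label sequences is thus at most
\[
T2^{-\ell_{a-1}-\ell_{b+1}}\prod_{j=a}^b\lambda_j\le\prod_{j=a}^b\lambda_j
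\]
for large $D$, because $\alpha<2$. For $a=1$ and $b<B$ it is at most $T2^{-\ell_{b+1}-r_1}\prod_{j=2}^b\lambda_j\le2\prod_{j=1}^b\lambda_j$, because the segment lengths differ by at most one. The case $a>1$, $b=B$ is symmetric. For the whole chain it is at most $T\prod_j\lambda_j$.

Now fix a segment $j_0$ and let $\eta=(2-p-\alpha)/3$. At most $t$ runs of length $t$ contain $j_0$. By Hoeffding's inequality, except with probability $\sum_{t\ge1}t\exp(-2\eta^2t\min_j\ell_j)$ over the erasures, all these runs satisfy $\sum r_j\ge(1-p-\eta)\sum\ell_j$. In that case each such run of length $t$ has
\[
\prod_{j=a}^b\lambda_j\le D^{t(\alpha-2+p+\eta+o(1))}\le D^{-\eta t}.
\]
The probability that $j_0$ lies in a realizable run is then at most $\sum_{t\ge1}2tD^{-\eta t}+TD^{-\eta B}$. Since $B\to\infty$, the total probability that segment $j_0$ can be wrong is at most $D^{-c}$ for some $c>0$. Summing over the segments proves both claims.

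\subsection{Proof of Theorem~\ref{thm:recall}(b)}

We use Warren's theorem~\cite{Warren} in the following form~\cite{GJ}: $s$ real polynomials of degree at most $d$ in $W\le s$ variables take at most $(8eds/W)^W$ sign patterns in $\{-,0,+\}^s$. It was applied to tensor network classifiers in Ref.~\cite{Khavari}.

Condition on the erased positions and the revealed values of all patterns. With probability tending to one there are $s=(p+o(1))NT$ erased bits. Their values are still independent and uniform.

The probability that the sampler sets a given erased bit to $1$ is a ratio $q=f/h$. Here $f$ and $h$ are polynomials of degree $2N$ in the at most $4ND^2$ real parameters of the MPS. When $h=0$, also $f=0$, and $q=0$ by our convention. For $t\in[0,1)$, consider the deterministic guess that the bit is $1$ exactly when $f-th>0$. Averaging this guess over a uniform $t$ reproduces $q$. So the expected number of errors of any MPS is at least the smallest number of errors among these guesses, over all parameters and all $t$.

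Apply Warren's theorem with $W=4ND^2+1$ and $d=2N+1$. The number of distinct vectors of guesses is $\exp[O(ND^2\ln(NT))]=e^{o(s)}$. By Hoeffding's inequality, each has an error fraction below $1/2-\eta$ with probability at most $e^{-2\eta^2s}$. A union bound for each fixed $\eta>0$ finishes the proof.

\section{Optimal likelihood of hidden Markov models}\label{app:hmm}

\subsection{Upper bounds}

Use the segments and groups of Sec.~\ref{sec:rule}. In each inner segment, split a group of size $n_w$ into $d_w$ classes whose sizes differ by at most one. In the two end segments, let the classes be the groups. The hidden state is a class, and it emits the common content of its members. Start in the class of a uniformly random pattern. At each junction, choose a uniformly random member of the current class and move to the class of that member in the next segment. By Eq.~\eqref{eq:budget}, at most $D$ states are needed.

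The probability of choosing $\mu$ at every junction is $1/T$ times the product of the inverse sizes of its inner classes. Within a group, the mean over patterns of the logarithm of the class size is $\varphi(n_w/d_w)$. The function $\varphi$ is nondecreasing, since $g$ is convex with $g(0)=0$, and $n_w/d_w\le K'$. Hence
\begin{equation}
\LL_{\rm HMM}\le\ln T+(B-2)\varphi(K').
\end{equation}
For (a), take $\ell=\lfloor\log_2(D/\ln D)\rfloor$, so that $K'\to K$. For (b), take $\ell=\lfloor\log_2D\rfloor-1$ and use $\varphi(K')\le\ln\lceil K'\rceil$, or use the uniform distribution if $\alpha\ge2$.

\subsection{Lower bound at fixed load}

Take $m=\lfloor N/\ell'\rfloor$ consecutive intervals of length $\ell'=\lceil\log_2(T\ln D)\rceil$. The first contributes at least $H(I_1)$ to the NLL, which is $\ln T-o(1)$ by Eq.~\eqref{eq:H}.

Consider a later interval $I$. Let $T'$ be the number of patterns whose content on $I$ is shared by no other pattern, so that $\E(T-T')\le T/\ln D$. The probability of $\xi^\mu_I$ given the earlier bits is at most $\max_s\PP(\xi^\mu_I|s)$. Assign each of the $T'$ patterns to a state attaining this maximum. If $n_s$ patterns are assigned to $s$, their probabilities given $s$ sum to at most one. The sum of their negative logarithms is then at least $n_s\ln n_s=g(n_s)$. By convexity of $g$, the interval contributes at least
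\[
\frac DT\,g\Bigl(\frac{T'}D\Bigr)\ge\varphi\Bigl(\frac TD\Bigr)-C\,\frac{T-T'}{T},
\]
where $C$ depends only on $K$. The error terms depend only on the data, and their sum has mean $O(m/\ln D)$. Markov's inequality proves (a).

\subsection{Lower bound at polynomial load}

Fix $0<\epsilon<(\alpha-1)/4$. Choose a block length $n$ with $\ln D\ll n\le(\ln D)^2$ and $n\ll N$, and divide the chain into blocks of this length and a remainder. Put
\[
\delta=n^{-3},\qquad R=\lceil D^{\alpha-1-\epsilon}\rceil,\qquad \gamma=(\alpha-1-2\epsilon)\ln D .
\]
We may assume that there are exactly $D$ states at each bond.

\textit{Step 1: sparse kernels cannot fit the data.} Call a kernel \textit{sparse} if all its entries are multiples of $1/R$. There are at most $(2D)^{DR}$ sparse kernels per site. For sparse kernels $\tilde M$ on an interval $I$, let $\tilde u(w)=\sum_s\tilde\PP(w|s)$, so that $\sum_w\tilde u(w)=D$. Call a block \textit{typical} if, for every interval $I$ inside it and all sparse kernels on $I$, fewer than $2\delta T$ patterns satisfy
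\begin{equation}\label{eq:fit}
\tilde u(\xi^\mu_I)\ge D^{1+\epsilon}2^{-|I|}.
\end{equation}
For fixed kernels, each pattern satisfies Eq.~\eqref{eq:fit} with probability at most $D^{-\epsilon}\le\delta$. By Hoeffding's inequality, a block fails to be typical with probability at most $n^2(2D)^{nDR}e^{-2\delta^2T}$. This tends to zero, because $DR=TD^{-\epsilon+o(1)}$. So all but a fraction $o(1)$ of the blocks are typical. Typicality depends only on the data.

\textit{Step 2: the NLL as a sum of step costs.} Fix the data and any HMM with finite NLL. Draw $\mu$ uniformly, and draw a hidden path from its posterior distribution given $\xi^\mu$. The posterior is a Markov chain, whose kernels we call $Q^\mu_k$. Define the cost of step $k$ by
\[
i_k=\ln\frac{Q^\mu_k(s_k|s_{k-1})}{M_k(\xi^\mu_k,s_k|s_{k-1})},\qquad i_I=\sum_{k\in I}i_k .
\]
By Bayes' rule, $\sum_ki_k=-\ln\PP(\xi^\mu)$, so $\LL=\sum_k\E i_k$. Given $\mu$ and the earlier states, $e^{-i_k}$ has mean at most one. Hence $\E e^{-i_I}\le1$ for every interval, which implies
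\begin{equation}\label{eq:neg}
\E i_I\ge0,\qquad \E\max(0,-i_I)\le1,\qquad \Pr[i_I<-\epsilon\ln D]\le D^{-\epsilon}.
\end{equation}
Call step $k$ \textit{cheap} if $i_k\le\gamma$.

\textit{Step 3: long stretches of cheap steps are costly.} We claim that for every interval $I$ in a typical block,
\begin{equation}\label{eq:cheap}
\Pr\bigl[\text{all steps in $I$ are cheap and }i_I<|I|\ln2-(1+2\epsilon)\ln D\bigr]\le8\delta .
\end{equation}
The proof uses the principle that a distribution can be simulated from a number of samples exponential in its information cost~\cite{Harsha,CD}.

Suppose Eq.~\eqref{eq:cheap} fails. Given $\mu$ and the state $s$ to the left of $I$, let $\Gamma$ be the set of paths over $I$ in this event, and let $b(\mu,s)=Q^\mu(\Gamma|s)$. Then $\E b>8\delta$, so $\Pr[b\ge4\delta]\ge4\delta$.

For each $k\in I$ and each state, draw $R$ independent samples from the corresponding row of $M_k$. Let $\tilde M_k$ be the empirical frequencies, which form a sparse kernel. Write a path as a sequence of transitions $e_k$, each including the emitted bit $\xi^\mu_k$, and set
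\[
Y(\mu,s)=\sum_{\pi\in\Gamma}Q^\mu(\pi|s)\prod_{k\in I}\frac{\tilde M_k(e_k)}{M_k(e_k)} .
\]
Over the samples, $Y$ has mean $b$. For two transitions at the same site,
\[
\frac{\E[\tilde M_k(e)\tilde M_k(e')]}{M_k(e)M_k(e')}\le1+\frac{\mathbf 1[e=e']}{RM_k(e)} .
\]
Paths in $\Gamma$ use only cheap transitions. Therefore
\[
\operatorname{Var}Y\le\E_{\pi,\pi'}\prod_{k\in I}\Bigl(1+\frac{\mathbf 1[e_k=e_k'\text{ and $e_k$ is cheap}]}{RM_k(e_k)}\Bigr)-1,
\]
where $\pi$ and $\pi'$ are independent paths from $Q^\mu(\cdot|s)$. Given both paths before step $k$, the $k$th factor has mean $1$ if they are in different states. If they are in the same state, its mean is
\[
1+\sum_{e\text{ cheap}}\frac{Q^\mu_k(e)^2}{RM_k(e)}\le1+\frac{e^\gamma}{R}\le1+D^{-\epsilon}.
\]
Thus $\operatorname{Var}Y\le(1+D^{-\epsilon})^n-1=o(\delta^2)$.

By Chebyshev's inequality, whenever $b\ge4\delta$ we have $Y\ge2\delta$ with probability at least $1/2$. So there is one choice of the samples for which $\Pr_{\mu,s}[Y\ge2\delta]\ge2\delta$. For this choice, at least $2\delta T$ patterns have some $s$ with $Y(\mu,s)\ge2\delta$. Every path in $\Gamma$ satisfies
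\[
\prod_{k\in I}M_k(e_k)=Q^\mu(\pi|s)\,e^{-i_I}\ge Q^\mu(\pi|s)\,D^{1+2\epsilon}2^{-|I|}.
\]
For these patterns, therefore,
\[
\tilde u(\xi^\mu_I)\ge\sum_{\pi\in\Gamma}\prod_{k\in I}\tilde M_k(e_k)\ge2\delta D^{1+2\epsilon}2^{-|I|}\ge D^{1+\epsilon}2^{-|I|}.
\]
This contradicts typicality and proves Eq.~\eqref{eq:cheap}.

\textit{Step 4: summing over a block.} Consider a typical block. By Eqs.~\eqref{eq:neg} and \eqref{eq:cheap}, except with probability $n^2(8\delta+D^{-\epsilon})=o(1)$, every stretch of $r$ cheap steps in it costs at least
\[
\max\{-\epsilon\ln D,\ r\ln2-(1+2\epsilon)\ln D\}.
\]
The steps that are not cheap divide the block into such stretches, some possibly empty. Let $a=\min(\alpha-1-4\epsilon,1)$. A stretch, together with the non-cheap step that follows it, costs at least
\[
(\alpha-1-4\epsilon)\ln D+\max(0,\,r\ln2-\ln D)\ge a\max(\ln D,\,r\ln2)\ge(1-o(1))\,a\,(r+1)\ln2 .
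\]
The last stretch has no such step after it, which lowers the total by at most $\gamma=o(n)$. So the block costs at least $(a-o(1))n\ln2$ outside the exceptional event. By Eq.~\eqref{eq:neg}, the exceptional event lowers the mean cost by at most $1$ more.

The other blocks and the remainder have non-negative mean cost, again by Eq.~\eqref{eq:neg}. Hence $\LL\ge(a-o(1))N\ln2$, uniformly over all HMM. Since $\epsilon$ is arbitrarily small, this proves (b).

\end{document}
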